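\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\begin{document}
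\baselineskip=14.5pt
\title[A cohomological criterion for $\pi$-stability]{$\pi$-stable pairs on elliptic threefolds and a cohomological criterion for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi : X \to B$ be an elliptic threefold. Oberdieck and Schimpf proved that the $\pi$-stable pairs on $X$ form a proper algebraic space with a perfect obstruction theory. We give a short proof of this theorem. After twisting by one explicit vector bundle, $\pi$-stability becomes the vanishing of two cohomology groups. The moduli space is then a free quotient, and the limit of a one-parameter family is the extension which minimizes a non-negative integer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{$\pi$-stable pairs}
Let $X$ be a smooth projective threefold over $\BC$, and let
\[ \pi : X \to B \]
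be an elliptic fibration in Weierstra{\ss} form over a smooth projective surface. Thus $\pi$ is flat, it has a section with image $B_0 \subset X$, and its fibers $X_b$ are integral curves of arithmetic genus $1$ with trivial dualizing sheaf.

A coherent sheaf supported on finitely many fibers is called a \emph{fiber sheaf}. We consider two categories:
\begin{itemize}
\item $\BT$ is the extension closure of the slope-semistable fiber sheaves with $\chi>0$, the zero-dimensional sheaves included,
\item $\BF$ consists of the sheaves $F$ of dimension $\leq 1$ with $\Hom(\BT,F)=0$.
\end{itemize}
The following notion goes back to Oberdieck and Shen \cite{OSh}. We use the version of \cite{OS}.

\begin{defn}
A pair $(F,s)$ of a sheaf $F$ and a section $s : \CO_X \to F$ is \emph{$\pi$-stable} if $F \in \BF$ and $\Coker(s) \in \BT$.
\end{defn}

For $n \in \BZ$ and $\beta \in H_2(X,\BZ)$, let $P^{\pi}_{n,\beta}(X)$ be the functor which sends a scheme $S$ to the isomorphism classes of pairs $\CO_{X \times S} \to \CF$ such that $\CF$ is $S$-flat and all geometric fibers are $\pi$-stable with $\chi = n$ and $\mathrm{ch}_2 = \beta$.\footnote{Taking the two-term complexes up to quasi-isomorphism gives the same functor, see Remark~\ref{rmk:qis}.}

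\subsection{Main result}
We give a new proof of the following theorem.

\begin{thm}[{Oberdieck--Schimpf, \cite[Thm.~1.3]{OS}}] \label{thm:main}
For all $n$ and $\beta$, the functor $P^{\pi}_{n,\beta}(X)$ is a proper algebraic space. It carries a perfect obstruction theory whose tangent and obstruction spaces at $I = [\CO_X \to F]$ are $\Ext^1(I,I)_0$ and $\Ext^2(I,I)_0$.
\end{thm}

The proof rests on one observation. For given $n$ and $\beta$ there is a vector bundle $V$ on $X$ such that
\begin{equation} \label{eq:criterion}
(F,s) \text{ is $\pi$-stable} \quad \Longleftrightarrow \quad H^0(V \otimes F) = 0 \ \text{ and } \ H^1(V \otimes \Coker(s)) = 0 .
\end{equation}
In particular, $\pi$-stability is open. Moreover, given a $\pi$-stable pair over the fraction field of a discrete valuation ring, the modules $H^1(V \otimes \CF)$ of its flat extensions $\CF$ all contain one fixed free module with finite colength. An extension of smallest colength is $\pi$-stable, and this gives properness.

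\subsection{Comparison with earlier work}
The proof in \cite[Sec.~6]{OS} is modeled on P\u{a}durariu's treatment \cite{Pad} of Bryan--Steinberg pairs. It uses Artin's representability theorem, the relative Fourier--Mukai transform and a boundedness argument of Toda. Its main part runs Langton's algorithm \cite{Lan} twice, for the sheaf and for the cokernel, with a further modification in between. Each run needs a termination argument, in which the destabilizing sheaves are shown to stabilize and are then lifted to the generic fiber. None of these steps is needed here. We keep Langton's elementary modifications, but use them only to compare a minimizer with its neighbours. Representability and properness require nothing beyond Hilbert and Quot schemes, base change, Serre duality and generalities on algebraic spaces.

Testing semistability by the cohomology of a twist is an idea of Faltings \cite{Fal} for bundles on curves. Controlling elementary modifications by the length of a cohomology module belongs to the same circle of ideas, see Hein's account \cite{Hein}. What is special in our situation is that a single bundle tests all pairs, and both halves of the stability condition. On the fibers of $\pi$ it is dual to the stable bundle of degree one of Atiyah \cite{At} and Friedman--Morgan--Witten \cite{FMW}. We obtain it from the classical kernel bundle construction.

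As in \cite{OS}, the obstruction theory is that of Huybrechts and Thomas \cite{HT}. To apply their result one has to know that a pair and its complex have the same deformations. For ordinary stable pairs this is \cite[Thm.~2.7]{PT}, and \cite[Sec.~4]{BCR} contains a related openness result for general torsion pairs. We include a direct proof by local cohomology.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects basic facts on fiber sheaves and proves boundedness. The criterion \eqref{eq:criterion} is established in Section~\ref{sec:criterion}. The first half of Theorem~\ref{thm:main} is proved in Section~\ref{sec:moduli}, and the second half in Section~\ref{sec:obs}.

\section{Preliminaries} \label{sec:prelim}
\subsection{Conventions}
Fix very ample line bundles $H = \CO_X(1)$ on $X$ and $L$ on $B$, and put $d = H \cdot \beta$. We may assume $d \geq 0$. From now on a \emph{pair} $(F,s)$ is a coherent sheaf $F$ with Hilbert polynomial $dx+n$ together with a section. We always write
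\[ 0 \to \CO_C \to F \to Q \to 0 \]
for the image and the cokernel of $s$. Let $P$ be the moduli functor of all $\pi$-stable pairs with this Hilbert polynomial. Since $\mathrm{ch}_2$ is locally constant in flat families, $P^{\pi}_{n,\beta}(X)$ is open and closed in $P$. So it suffices to prove Theorem~\ref{thm:main} for $P$.

In Sections~\ref{sec:prelim} and~\ref{sec:criterion} sheaves and points may be defined over any algebraically closed field $k \supset \BC$. The constants and auxiliary bundles that we choose do not depend on $k$.

If $G$ is a sheaf of dimension $\leq 1$ with $1$-cycle $[G]$ and $E$ is a vector bundle, Riemann--Roch gives
\begin{equation} \label{eq:RR}
\chi(E \otimes G) = \mathrm{rk}(E) \chi(G) + c_1(E) \cdot [G].
\end{equation}
We also use base change in top degree, which needs no flatness:
\begin{enumerate}
\item[(BC)] Let $f : Y \to S$ be a projective morphism of noetherian schemes, and let $\CG$ be a coherent sheaf whose support has fibers of dimension $\leq 1$. Then $R^2 f_{\ast} \CG = 0$, and the fiber of $R^1 f_{\ast} \CG$ at $y \in S$ is $H^1(\CG|_{f^{-1}(y)})$.
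\end{enumerate}

\subsection{Fiber sheaves}
A sheaf $G$ of dimension $\leq 1$ is a fiber sheaf if and only if the non-negative integer $\pi^{\ast} L \cdot [G]$ vanishes. Its cycle is then a sum of fibers. We denote their number by $\mult(G)$, so that $0 \leq \mult(G) \leq H \cdot [G]$. Looking at the last and the first Harder--Narasimhan factor of a fiber sheaf, the definitions become:
\begin{enumerate}
\item[(T)] $G \in \BT$ if and only if $G$ is a fiber sheaf and all its non-zero quotients have $\chi > 0$.
\item[(F)] $G \in \BF$ if and only if all fiber subsheaves of $G$ have $\chi \leq 0$.
\end{enumerate}
In particular, $\BT$ is preserved by tensoring with line bundles of fiber degree $0$, such as $\omega_X$.

\begin{lemma} \label{lemma:H1}
Let $T \in \BT$ and let $E$ be a vector bundle on $X$. Assume that for all $b \in B$ the subsheaves of $E^{\vee}|_{X_b}$ of rank at most $\mult(T)$ have $\chi \leq 0$. Then $H^1(E \otimes T) = 0$. This applies to every line bundle $E$ of non-negative fiber degree.
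\end{lemma}
\begin{proof}
The direct images of $E \otimes T$ have finite support, so we must show that $R^1 \pi_{\ast}(E \otimes T)$ is zero. By (BC) and Serre duality on $X_b$, its fiber at $b$ is dual to $\Hom(T, E^{\vee}|_{X_b})$. The image of such a homomorphism has $\chi \leq 0$ by assumption, so it vanishes by (T). For the last claim, a non-zero subsheaf of a line bundle on $X_b$ has finite colength.
\end{proof}

\subsection{Boundedness}
\begin{lemma} \label{lemma:bounded}
Every pair satisfies $\chi(Q) \leq n + d^2$. There is an integer $m$ such that $F$ is $m$-regular for every $\pi$-stable pair $(F,s)$.
\end{lemma}
\begin{proof}
A closed subscheme of projective space with Hilbert polynomial $d'x+c$ satisfies Macaulay's bound $c \geq d'(3-d')/2$, see \cite[Cor.~5.7]{Har}. Since $C$ has degree $d' \leq d$, we get $\chi(\CO_C) \geq -d^2$, which is the first claim.

For $\pi$-stable pairs we also have $\chi(\CO_C) = n - \chi(Q) \leq n$. Hence $C$ lies in one of finitely many Hilbert schemes, and there is a uniform $m \geq 1$ with $H^1(\CO_C(m-1)) = 0$. Lemma~\ref{lemma:H1} gives $H^1(Q(m-1)) = 0$, and so $H^1(F(m-1)) = 0$.
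\end{proof}

\section{The cohomological criterion} \label{sec:criterion}
\subsection{The test bundle}
Put $r = d+1$.

\begin{lemma} \label{lemma:W}
There is a vector bundle $W$ of rank $r$ on $X$ whose restriction $W_b$ to any fiber has degree $1$ and lies in $\BT$.
\end{lemma}
\begin{proof}
The line bundle $J = \CO_X((r+1)B_0)$ has degree $r+1 \geq 2$ on each fiber, so there it is globally generated with vanishing $H^1$. Define
\[ E = \mathrm{Ker}( \pi^{\ast} \pi_{\ast} J \twoheadrightarrow J )^{\vee}, \qquad W = E(-B_0). \]
The construction commutes with restriction to fibers. Hence $E_b$ is a globally generated bundle of rank $r$ and degree $r+1$ with $\Hom(E_b, \CO_{X_b}) = 0$, and $W_b$ has degree $1$.

Let $G$ be a non-zero quotient of $E_b$, of rank $\rho \geq 0$. Then $\Hom(G,\CO_{X_b}) = 0$, so $H^1(G) = 0$ by duality. Since $G$ is globally generated we have $h^0(G) \geq \rho$. Equality would force $G \cong \CO_{X_b}^{\oplus \rho}$, which is impossible. Therefore
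\[ \chi(G(-B_0)) = h^0(G) - \rho > 0, \]
and $W_b \in \BT$ by (T).
\end{proof}

Choose an integer $N \geq 1$ such that
\begin{enumerate}
\item[(N1)] $h^0(W^{\vee} \otimes F) \leq N$ for all $\pi$-stable pairs,
\item[(N2)] $\chi(W^{\vee} \otimes Q) < rN$ for all pairs.
\end{enumerate}
This is possible by Lemma~\ref{lemma:bounded}. Indeed, the sheaves $F$ in (N1) form a bounded family. For (N2) take $a \geq 0$ with $c_1(W) + aH$ ample; then \eqref{eq:RR} gives $\chi(W^{\vee} \otimes Q) \leq r(n+d^2) + ad$.

We define
\[ V = W^{\vee} \otimes \pi^{\ast} L^{-N}, \qquad \theta(G) = \chi(V \otimes G). \]
For a fiber sheaf $G$, formula \eqref{eq:RR} reads
\begin{equation} \label{eq:theta}
\theta(G) = r \chi(G) - \mult(G).
\end{equation}

\subsection{The criterion}
\begin{prop} \label{prop:criterion}
For a pair $(F,s)$ with cokernel $Q$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(F,s)$ is $\pi$-stable.
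\item[(b)] $H^0(V \otimes F) = 0$ and $H^1(V \otimes Q) = 0$.
\item[(c)] All subsheaves of $F$ have $\theta \leq 0$, and all quotients of $Q$ have $\theta \geq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) $\Rightarrow$ (b). We have $V^{\vee}|_{X_b} \cong W_b$. Since $\chi(W_b) = 1$ and $W_b \in \BT$, every proper subsheaf of $W_b$ has $\chi \leq 0$. As $\mult(Q) \leq d < r$, Lemma~\ref{lemma:H1} gives $H^1(V \otimes Q) = 0$.

The sheaf $\CG = \pi_{\ast}(W^{\vee} \otimes F)$ has no zero-dimensional subsheaves, because
\[ \Hom(\CO_b, \CG) = \Hom(W_b, F) = 0 \quad \text{for all } b \in B. \]
A non-zero section of $V \otimes F$ would be a non-zero map $L^N \to \CG$. Its image would be $L^N|_{\Gamma}$ for a closed subscheme $\Gamma \subset B$ of positive dimension. Since $L^N$ separates any $N+1$ points, we would get $h^0(\CG) \geq h^0(L^N|_{\Gamma}) > N$, contradicting (N1).

(b) $\Rightarrow$ (c). On sheaves of dimension $\leq 1$, the vanishing of $H^0$ passes to subsheaves and the vanishing of $H^1$ passes to quotients.

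(c) $\Rightarrow$ (a). We have
\[ 0 \leq \theta(Q) = \chi(W^{\vee} \otimes Q) - rN \, \pi^{\ast}L \cdot [Q], \]
so $Q$ is a fiber sheaf by (N2). Now use \eqref{eq:theta}. A non-zero quotient $G$ of $Q$ is either zero-dimensional or satisfies $r\chi(G) \geq \mult(G) > 0$. In both cases $\chi(G) > 0$, so $Q \in \BT$. A fiber subsheaf $G \subset F$ satisfies $r \chi(G) \leq \mult(G) < r$. Hence $\chi(G) \leq 0$, and $F \in \BF$.
\end{proof}

\section{Moduli space} \label{sec:moduli}
\subsection{Representability}
\begin{prop} \label{prop:rep}
The functor $P$ is a quasi-separated algebraic space of finite type over $\BC$.
\end{prop}
\begin{proof}
We may assume that $\pi$-stable pairs exist. Take $m$ as in Lemma~\ref{lemma:bounded} and put $p = dm+n$. In the Quot scheme of quotients $\CO_X(-m)^{\oplus p} \to F$ with Hilbert polynomial $dx+n$, let $Y_0$ be the open subscheme where $F$ is $m$-regular and the $p$ given sections form a basis of $H^0(F(m))$. The universal quotient is flat, so its functor of global sections is represented by a scheme $Y$ which is affine and of finite type over $Y_0$ \cite[7.7.6]{EGA}.

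The locus $Y^{s} \subset Y$ of $\pi$-stable pairs is open by Proposition~\ref{prop:criterion}(b). Indeed, the first vanishing is open by semicontinuity. The second is open by (BC), since cokernels commute with base change. The scheme $Y^s$ parametrizes $\pi$-stable pairs with a basis of $H^0(F(m))$, so the stack of $\pi$-stable pairs is $[Y^s/\mathrm{GL}_p]$.

If $g$ is an automorphism of a $\pi$-stable pair, then $g - \mathrm{id}$ factors through a map $Q \to F$, and hence is zero. The stabilizers are therefore trivial, also as group schemes since we are in characteristic $0$. So the action is free, and the quotient is an algebraic space which represents $P$.
\end{proof}

\subsection{Properness}
Let $R$ be a discrete valuation ring over $\BC$ with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. Such rings suffice for the valuative criteria of separatedness and properness \cite[7.8, 7.10]{LMB}. Hence the next proposition shows that $P$ is proper.

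\begin{prop} \label{prop:proper}
Every $(F,s) \in P(K)$ extends uniquely to an element of $P(R)$.
\end{prop}
\begin{proof}
View $F$ as a quasi-coherent sheaf on $X_R$, and let $\CO_{\mathcal{C}} \subset F$ be the $\CO_{X_R}$-submodule generated by $s$. A \emph{lattice} is a coherent sheaf $\CF$ on $X_R$ with
\[ \CO_{\mathcal{C}} \subset \CF \subset F, \qquad \CF \otimes_R K = F. \]
Lattices exist, and they are precisely the $R$-flat extensions of $(F,s)$. We have to show that exactly one of them has a $\pi$-stable special fiber $(\CF_k, s_k)$.

\vspace{4pt}
\textbf{Step 1. (The colength of a lattice)}
By Proposition~\ref{prop:criterion} over $\overline{K}$ and flat base change, $H^0(V \otimes F)$ and $H^1(V \otimes Q)$ vanish. By the second vanishing we can choose classes
\[ \lambda_1, \ldots, \lambda_h \in H^1(X_R, V \otimes \CO_{\mathcal{C}}) \]
which map to a $K$-basis of $H^1(V \otimes F)$. For any lattice $\CF$, their images in the finitely generated $R$-module $H^1(V \otimes \CF)$ span a free submodule $R^h$ of finite colength. Put
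\[ e(\CF) = \length_R \big( H^1(V \otimes \CF) / R^h \big) \ \in \BZ_{\geq 0}. \]

Let $\CF' \subset \CF$ be lattices such that $G = \CF/\CF'$ is killed by $t$. We have $H^0(V \otimes \CF) = 0$ because $\CF \subset F$, and $H^2(V \otimes \CF') = 0$ by (BC). This gives the exact sequence
\[ 0 \to H^0(V \otimes G) \to H^1(V \otimes \CF') \to H^1(V \otimes \CF) \to H^1(V \otimes G) \to 0. \]
The middle map identifies the two copies of $R^h$. Dividing by them and taking lengths, we find
\begin{equation} \label{eq:difference}
e(\CF') - e(\CF) = \theta(G).
\end{equation}

\vspace{4pt}
\textbf{Step 2. (Existence)}
Choose a lattice $\CF$ for which $e(\CF)$ is minimal. If $G$ is a quotient of $\Coker(s_k)$, then the kernel $\CF'$ of $\CF \to G$ is a lattice, and \eqref{eq:difference} gives
\[ \theta(G) = e(\CF') - e(\CF) \geq 0. \]
If $G$ is a subsheaf of $\CF_k \cong t^{-1}\CF/\CF$, then its preimage $\CF'' \subset t^{-1} \CF$ is a lattice, and
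\[ \theta(G) = e(\CF) - e(\CF'') \leq 0. \]
By Proposition~\ref{prop:criterion}(c) the pair $(\CF_k,s_k)$ is $\pi$-stable.

\vspace{4pt}
\textbf{Step 3. (Uniqueness)}
Let $\CF$ and $\CF'$ be lattices with $\pi$-stable special fibers, and let $j \geq 0$ be minimal with $t^j \CF \subset \CF'$. If $j > 0$, multiplication by $t^j$ induces a non-zero map $\CF_k \to \CF'_k$ which kills $s_k$. This contradicts $\Hom(\BT,\BF) = 0$. Hence $\CF \subset \CF'$, and equality follows by symmetry.
\end{proof}

\begin{rmk}
The criterion also shows that $P^{\pi}_{n,\beta}(X)$ is a projective scheme, if one is willing to use geometric invariant theory. This is not needed for Theorem~\ref{thm:main}.

Assume that the space is non-empty and $d>0$. Since $\det W$ is $\pi$-ample, we can take $N$ so large that $D = c_1(V^{\vee})$ is ample. After raising $N$ once more, the inequalities in (c) are strict for all $G \neq 0$: the value of $\theta$ drops unless $G$ is a fiber sheaf, and in that case it is non-zero by \eqref{eq:theta}. In particular $\delta = D \cdot \beta/r - n = -\theta(F)/r$ is positive. A pair of class $(n,\beta)$ with $F$ pure and $s \neq 0$ is called $\delta$-semistable if
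\[ \frac{\chi(G) + \epsilon(G) \delta}{D \cdot [G]} \leq \frac{n + \delta}{D \cdot \beta} = \frac{1}{r} \quad \text{for all } 0 \neq G \subsetneq F, \]
where $\epsilon(G) = 1$ if $s$ factors through $G$, and $\epsilon(G) = 0$ otherwise. The inequality says $\theta(G) \leq \epsilon(G) \theta(F)$, so this is condition (c). Hence $\pi$-stability, $\delta$-semistability and $\delta$-stability coincide. It follows that $P^{\pi}_{n,\beta}(X)$ is open and closed in Le Potier's projective moduli scheme of $\delta$-semistable pairs, whose stable locus is a fine moduli space; see \cite{LP} and \cite[Thm.~1]{Lin}.
\end{rmk}

\section{Obstruction theory} \label{sec:obs}
\subsection{Overview}
A perfect complex $E$ on $X$ is \emph{simple} if $\Ext^{<0}(E,E) = 0$ and $\Hom(E,E) = \BC$. Simple complexes form an algebraic stack locally of finite type \cite{Lie}. Let $\FM$ be the stack of simple complexes $E$ of rank $1$ with a trivialization $\tau : \det E \to \CO_X$. A scalar $c$ acts on $\det E$ by $c$, so there are no non-trivial automorphisms and $\FM$ is an algebraic space. It is the fine moduli space of simple complexes of rank $1$ and trivial determinant. The subscript $0$ denotes trace-free parts.

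\begin{thm}[{Huybrechts--Thomas, \cite[Thm.~4.1, Cor.~4.3]{HT}}] \label{thm:HT}
Let $\FM' \subset \FM$ be a separated open subspace of finite type, with universal complex $\mathbb{E}$ and projection $\mathrm{pr} : X \times \FM' \to \FM'$. If $\Ext^i(E,E)_0 = 0$ for all $E \in \FM'(\BC)$ and all $i \neq 1,2$, then the Atiyah class defines a perfect obstruction theory
\[ R\mathrm{pr}_{\ast} \big( \RHom(\mathbb{E},\mathbb{E})_0 \otimes \omega_X \big)[2] \to \tau^{\geq -1}\mathbb{L}_{\FM'}. \]
\end{thm}

It remains to show that $P$ is such a subspace.

\subsection{A vanishing result}
Let $(F,s)$ be a $\pi$-stable pair over $\BC$, and let $I = [\CO_X \to F]$ be its complex, placed in degrees $0$ and $1$. There are exact triangles
\begin{equation} \label{eq:triangles}
I_C \to I \to Q[-1], \qquad F[-1] \to I \to \CO_X .
\end{equation}
Let $Z \subset X$ be any closed subset of dimension $\leq 1$ containing the support of $F$. We write $\Ext_Z$ for Ext groups with support in $Z$.

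\begin{lemma} \label{lemma:ext}
For every line bundle $M$ of fiber degree $0$ we have:
\begin{enumerate}
\item[(a)] $\Ext^i_Z(I, M) = 0$ for $i \leq 1$,
\item[(b)] $\Ext^i(I, I \otimes M)_0 = 0$ for $i \leq 0$.
\end{enumerate}
In particular, $I$ is simple and $\Ext^i(I,I)_0 = 0$ for $i \neq 1,2$.
\end{lemma}
\begin{proof}
(a) The first triangle gives the exact sequence
\[ \Ext^{i+1}(Q,M) \to \Ext^i_Z(I,M) \to \Ext^i_Z(I_C,M). \]
Let $i \leq 1$. The left group is dual to $H^{2-i}(Q \otimes M^{-1} \otimes \omega_X)$, which vanishes by Lemma~\ref{lemma:H1} and since $\dim Q \leq 1$. The right group vanishes because $Z$ has codimension $\geq 2$, so that the local cohomology sheaves $\mathcal{H}^j_Z(M)$ are zero for $j \leq 1$.

(b) The direct summand $\RHom(I,I)_0$ of $\RHom(I,I)$ is acyclic outside $Z$. So it is enough to show $\Ext^i_Z(I, I \otimes M) = 0$ for $i \leq 0$. By \eqref{eq:triangles} this follows from the vanishing of
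\[ \Ext^i_Z(I,M), \qquad \Ext^{i-1}(I_C, F \otimes M), \qquad \Ext^{i}(Q, F \otimes M). \]
The first group is zero by (a). The other two are Ext groups of negative degree between sheaves, except for $\Hom(Q, F \otimes M)$, which is zero since $Q \otimes M^{-1} \in \BT$.

For the last claim take $M = \CO_X$ and $M = \omega_X$ in (b), and use Serre duality.
\end{proof}

\subsection{Pairs and complexes}
Consider a family of $\pi$-stable pairs over a scheme $S$ of finite type. The complex $\mathcal{I} = [\CO_{X \times S} \to \CF]$ is perfect, since $\CF$ is flat over $S$ and $X$ is smooth. Outside the support of $\CF$, the canonical map $\mathcal{I} \to \CO_{X \times S}$ is an isomorphism and trivializes $\det \mathcal{I}$. The support has codimension $\geq 2$ in every fiber of the smooth map $X \times S \to S$, so this trivialization extends uniquely to $X \times S$. By Lemma~\ref{lemma:ext} we obtain a morphism $P \to \FM$.

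\begin{prop} \label{prop:open}
The morphism $P \to \FM$ is an open immersion.
\end{prop}
\begin{proof}
Let $A$ be a local Artinian $\BC$-algebra with residue field $\BC$. Let $(\CE,\tau) \in \FM(A)$ be a point whose closed fiber comes from a $\pi$-stable pair $(F,s)$ with complex $I$. We claim that $(\CE,\tau)$ has exactly one preimage in $P(A)$. This shows that $P \to \FM$ is \'etale and injective on $\BC$-points, and hence an open immersion.

Take $Z$ as above and put $U = X \setminus Z$. On $U_A$ the complex $\CE$ is a deformation of $\CO_U$, so it is a line bundle and equals its determinant. Thus $\tau$ gives an isomorphism $\CE|_{U_A} \to \CO_{U_A}$. The sheaf $\CO_{X_A}$ is an iterated extension of copies of $\CO_X$, and $\Ext^i_Z(\CE,\CO_X) = \Ext^i_Z(I,\CO_X)$ by adjunction. Lemma~\ref{lemma:ext}(a) therefore gives $\Ext^i_Z(\CE, \CO_{X_A}) = 0$ for $i \leq 1$, so that restriction is an isomorphism
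\[ \Hom(\CE, \CO_{X_A}) \xrightarrow{\ \sim\ } \Hom(\CE|_{U_A}, \CO_{U_A}). \]
Let $\phi : \CE \to \CO_{X_A}$ be the unique extension of $\tau|_{U_A}$. It does not change if we enlarge $Z$.

If $(\CE,\tau)$ comes from a pair over $A$, then by uniqueness $\phi$ is the canonical map, and the pair is isomorphic to
\begin{equation} \label{eq:cone}
\CO_{X_A} \to \Cone(\phi).
\end{equation}
So there is at most one preimage. In general, the same uniqueness shows that $\phi$ restricts to the canonical map $I \to \CO_X$ on the closed fiber. The derived restriction of $\Cone(\phi)$ is therefore the sheaf $F$, and so $\Cone(\phi)$ is an $A$-flat sheaf \cite[Lem.~3.31]{Huy}. Hence \eqref{eq:cone} is a point of $P(A)$ with complex $\CE$. Its trivialization agrees with $\tau$ on $U_A$, and thus everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:rep} and~\ref{prop:proper}, $P$ is a proper algebraic space. By Proposition~\ref{prop:open} and Lemma~\ref{lemma:ext} it satisfies the hypotheses of Theorem~\ref{thm:HT}.
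\end{proof}

\begin{rmk} \label{rmk:qis}
A quasi-isomorphism between the complexes of two families over $S$ can be rescaled by a unit on $S$ so that it respects the trivializations of the determinants. By Proposition~\ref{prop:open} the two families are then isomorphic as pairs. Hence it makes no difference whether the moduli functor is defined by pairs or, as in \cite{OS}, by their complexes.
\end{rmk}

\end{document}
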